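\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\by}[1]{\xrightarrow{#1}}
\newcommand{\ax}[1]{\textsf{#1}}
\newcommand{\Pow}{\mathrm{Power}}
\newcommand{\R}{\mathsf{R}}\newcommand{\W}{\mathsf{W}}\newcommand{\F}{\mathsf{F}}
\newcommand{\po}{\mathsf{po}}\newcommand{\poloc}{\mathsf{poloc}}
\newcommand{\rf}{\mathsf{rf}}\newcommand{\rfe}{\mathsf{rfe}}\newcommand{\rfi}{\mathsf{rfi}}
\newcommand{\co}{\mathsf{co}}\newcommand{\coe}{\mathsf{coe}}
\newcommand{\fr}{\mathsf{fr}}\newcommand{\fre}{\mathsf{fre}}\newcommand{\com}{\mathsf{com}}
\newcommand{\addr}{\mathsf{addr}}\newcommand{\data}{\mathsf{data}}
\newcommand{\ctrl}{\mathsf{ctrl}}\newcommand{\ctrli}{\mathsf{ctrlisync}}
\newcommand{\rdw}{\mathsf{rdw}}\newcommand{\detour}{\mathsf{detour}}
\newcommand{\rii}{\mathsf{ii}}\newcommand{\ric}{\mathsf{ic}}
\newcommand{\rci}{\mathsf{ci}}\newcommand{\rcc}{\mathsf{cc}}
\newcommand{\ppo}{\mathsf{ppo}}\newcommand{\hb}{\mathsf{hb}}
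\newcommand{\pb}{\mathsf{pb}}\newcommand{\prop}{\mathsf{prop}}
\newcommand{\fences}{\mathsf{fences}}\newcommand{\ffence}{\mathsf{ffence}}
\newcommand{\far}{\mathsf{far}}\newcommand{\lo}{\mathsf{lo}}\newcommand{\lf}{\mathsf{lf}}
\newcommand{\so}{\mathsf{so}}\newcommand{\cb}{\mathsf{cb}}\newcommand{\flow}{\mathsf{flow}}
\newcommand{\key}{\mathit{key}}\newcommand{\src}{\mathit{src}}\newcommand{\loc}{\mathit{loc}}
\newcommand{\seen}{\mathit{seen}}\newcommand{\view}{\mathit{view}}\newcommand{\pos}{\mathit{pos}}
\newcommand{\cur}{\mathit{cur}}\newcommand{\seal}{\mathit{seal}}\newcommand{\reg}{\mathit{reg}}
\newcommand{\res}{\mathit{res}}\newcommand{\Bnd}{\mathit{Bnd}}\newcommand{\Words}{\mathit{Words}}
\newcommand{\mem}[1]{\mathtt{mem}[#1]}
\newcommand{\sync}{\texttt{sync}}\newcommand{\lwsync}{\texttt{lwsync}}\newcommand{\isync}{\texttt{isync}}

\title{Reachability under Power is Decidable,\\ up to Two Reorderings}
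\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Safety verification asks whether a concurrent program can reach a given state.
Under the Power memory model this question is undecidable, even for finite-state threads.
Known decision procedures check robustness instead, bound the interaction between threads, or require a fence before every store.

We show that reachability becomes decidable under two restrictions on the reordering of loads.
First, a store may overtake only loads within a bounded distance, as in a processor with a finite instruction window.
Second, two loads from the same address are either always or never ordered.
The second restriction is not needed if no load address depends on another load.
Everything else is left unrestricted, including non-atomic stores, propagation delays, all other reorderings, and the use of \sync, \lwsync, \isync, and atomic updates.
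In particular, reachability under the unmodified Power model is decidable for programs that use fixed addresses and branch on the values they load.

The proof brings executions into a normal form, generates the normal forms by a machine that computes with views, and bounds the shortest runs of this machine by a well-quasi-order.
We also show that dropping either restriction leads to undecidability.
Notably, Power is undecidable even without load buffering.
\end{abstract}

\section{Introduction}

A memory model determines which values the loads of a concurrent program may return.
Under sequential consistency (SC), a program with finite-state threads has finitely many states, so its safety properties can be checked by a search.
Under a weak memory model the state space is infinite, because arbitrarily many stores can be on their way to other threads.
For Total Store Ordering (TSO), reachability of a given state is decidable nevertheless~\cite{ABBM10}.

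Power is much weaker than TSO.
Threads can see a store at different times, and they can read it before its place in the coherence order is settled.
Derevenetc and Meyer~\cite{DM14} showed how to decide whether a program is \emph{robust} against Power, in which case it can be verified under SC.
Their algorithm says nothing about the safety of a non-robust program, and reachability under Power was later shown to be undecidable~\cite{AABDLM20}.
We ask which parts of the architecture cause the undecidability, and whether programs can be verified against the rest.

\begin{figure}[t]
\centering
\begin{tabular}[t]{l|l}
\multicolumn{2}{c}{(a)}\\
Thread 1 & Thread 2\\\hline
$r_1\gets\mem{x}$ & $r_2\gets\mem{y}$\\
$\mem{y}\gets 1$ & $\mem{x}\gets 1$
\end{tabular}
\qquad
\begin{tabular}[t]{l|l}
\multicolumn{2}{c}{(b)}\\
Thread 1 & Thread 2\\\hline
$\mem{z}\gets 1$ & $r_1\gets\mem{y}$\\
\lwsync & $r_2\gets\mem{x+0\cdot r_1}$\\
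$\mem{y}\gets 1$ & $r_3\gets\mem{x}$\\
 & $r_4\gets\mem{z+0\cdot r_3}$
\end{tabular}
\caption{Two reorderings, after the tests LB and RSW/RDW of~\cite{SSAMW11}. Memory is initially zero.
In~(a), Power allows $r_1=r_2=1$.
In~(b), it allows $r_1=1$, $r_4=0$ if both loads from $x$ read the same store.
It forbids this outcome if they read different stores of a third thread, even stores of equal value.}
\label{fig:two}
\end{figure}

The causes turn out to be the two reorderings in Figure~\ref{fig:two}.
In~(a), known as load buffering, a store overtakes an earlier load.
Let $\Pow_B$ be Power with the additional rule that a store does not overtake a load more than $B$ instructions before it.
This is the only bound: the model allows~(a) for $B\ge1$, and stores may be delayed for arbitrarily long.
In~(b), a load overtakes a load from the same address, provided that both read the same store.
We obtain a weaker model $\Pow^-_B$ by dropping this proviso, and a stronger model $\Pow^+_B$ by forbidding the reordering.
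Our results, for the axiomatic Power model of Alglave et al.~\cite{AMT14}, are as follows.
\begin{itemize}
\item Reachability under $\Pow^-_B$ and $\Pow^+_B$ is decidable for all programs and all $B$.
Reachability under $\Pow_B$ is decidable for programs in which no load address depends on a load (Theorem~\ref{thm:main}).
\item Reachability under Power itself is decidable for such programs if every load is followed by a branch on its result, or if every loop contains a fence (Corollary~\ref{cor:power}).
The first case covers threads given as finite automata over read and write actions, which is the setting of the decidability results for TSO and causal consistency~\cite{ABBM10,LB22}.
\item Reachability under $\Pow_B$ is undecidable for every $B$, even $B=0$, once load addresses may depend on loads (Theorem~\ref{thm:rdw}).
Without the bound $B$, all three models are undecidable for fixed addresses (Proposition~\ref{prop:lb}, essentially known).
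\end{itemize}

The decision procedure has three steps.
First, we show that the events of an execution can be scheduled so that no store is inserted into the coherence order below a store that some thread has already seen before a fence.
At any time, the coherence order of an address thus consists of a sealed prefix, which is only read, and a suffix that still accepts insertions.
Second, we generate these schedules by a \emph{view machine}.
Third, we describe what the remainder of a run demands from the current configuration.
Demands are well-quasi-ordered, and a remainder can be replaced by any other with a smaller demand.
This gives a computable bound on the length of a shortest run to the target.

\paragraph{Related work}
Atig et al.~\cite{ABBM10,ABBM12} proved reachability decidable for TSO and several of its relaxations, and undecidable when stores may overtake loads.
They also obtained undecidability for a model with non-atomic stores~\cite{ABBM12}.
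Our result shows that non-atomicity in the form provided by Power is not an obstacle.
For Power, Abdulla et al.\ proved undecidability~\cite{AABDLM20} and decided the context-bounded problem~\cite{AABN17}.
Joshi and Kroening~\cite{JK15} bounded reorderings to speed up fence insertion.
Conrado et al.~\cite{CSAP26} decided robustness for a large class of memory models.

The closest result is due to Lahav and Boker~\cite{LB22}, who decided reachability under strong release/acquire (SRA).
This model describes Power on programs compiled from release/acquire accesses~\cite{LGV16}, where every store is preceded by a fence and every load is ordered before all later accesses.
Under SRA, stores can always be appended to the coherence order.
At the other extreme, Abdulla et al.~\cite{AAGKV21} decided a fragment of the promising semantics with relaxed accesses and boundedly many promises, where stores are inserted anywhere but do not synchronize threads.
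We need insertion and synchronization together.
In release/acquire, this combination is undecidable~\cite{AAAK19}, even without atomic updates~\cite{CP26}.
Sealing is what makes it decidable for Power.

We borrow several ideas.
Rational coherence keys appear in~\cite{DM14}, and views are used as in~\cite{KHLVD17}.
Sets of lists of future reads, annotated with the writing thread, come from the thread potentials of~\cite{LB22}.
Coherence orders with pointers are compared by Higman's order in~\cite{AAGKV21}.
A total order on \sync{} events is used in~\cite{LGV16}.
The guessers and checkers in our undecidability proof follow~\cite{AAAK19}; the way they prevent the loss of messages is new.

\section{Programming Model}

We use the programs of~\cite{DM14}, extended by synchronization commands.
Fix a finite domain $D\ni 0$ of values and addresses and a finite set of registers.
Expressions are built from constants, registers, and functions on $D$ given by tables.
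A \emph{program} is a finite set $T$ of threads.
A \emph{thread} is a finite automaton whose transitions, the \emph{instructions}, carry one of the commands
\begin{gather*}
r\gets\mem{e},\qquad \mem{e}\gets e',\qquad \mem{e}\Leftarrow e',\qquad r\gets e,\\
\mathtt{assume}(e),\qquad \sync,\qquad \lwsync,\qquad \isync.
\end{gather*}
The first three are \emph{accesses}: a load, a store, and a \emph{conditional store}.
The last of these is the second half of a successful load-reserve/store-conditional pair.

A \emph{run} of a thread is a finite path from its initial state together with a value for each load.
We evaluate the path sequentially, starting with all registers zero.
The argument of every \texttt{assume} must be non-zero.
The last access before a conditional store must be a load from the same address, called its \emph{partner}.
The positions of a run are its \emph{events}.

\subsection{Power Semantics}

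We follow the axiomatic model of~\cite{AMT14}, with the usual atomicity axiom and without the \texttt{eieio} instruction.
(The results of~\cite{DM14} are stated for the operational model of~\cite{SSAMW11}.)
For relations, we write $;$ for composition, $^?$ for reflexive closure, and $[X]$ for the identity on $X$.

\subsubsection{Executions}
An \emph{execution} contains a run of each thread and, for each address, an initial store of $0$ that belongs to no thread.
Let $\R$ be its loads, $\W$ its stores of all kinds, and $\F$ its \emph{fences}, that is, the \sync{} and \lwsync{} events.
The address of an access $e$ is $\loc(e)$.
The execution assigns to each load $r$ a store $\src(r)$ with the same address and value.
It assigns to each store $w$ a rational $\key(w)\ge0$.
Stores to one address have distinct keys, and the initial ones have key $0$.
For a load we set $\key(r):=\key(\src(r))$.

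The program order $\po$ orders the events of each run, and $\poloc$ is its restriction to accesses of equal address.
The relation $\rf$ contains the pairs $(\src(r),r)$.
Let $w$ be a store and $e$ an access to the same address with $\key(e)<\key(w)$.
Then $(e,w)$ is in $\co$ if $e$ is a store, and in $\fr$ if $e$ is a load.
Let $\com:=\rf\cup\co\cup\fr$.
The suffix $\mathsf{i}$ restricts a relation to pairs within one thread, and the suffix $\mathsf{e}$ to the other pairs.

\subsubsection{Preserved program order}
An expression \emph{depends} on a load if it mentions a register last assigned by that load, or by a local assignment whose expression depends on it.
The relations $\addr$ and $\data$ lead from a load to the accesses whose address, respectively stored value, depends on it.
The relation $\ctrl$ leads from a load to all accesses after an \texttt{assume} that depends on it.
Its subrelation $\ctrli$ requires an \isync{} between the \texttt{assume} and the access.
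Define
\begin{align*}
\rdw&:=\poloc\cap(\fre;\rfe), & \rii_0&:=\addr\cup\data\cup\rfi\cup\rdw,\\
\detour&:=\poloc\cap(\coe;\rfe), & \rci_0&:=\ctrli\cup\detour,\\
\rii&:=(\rii_0\cup(\rcc_0^*;\rci_0))^+, & \rcc_0&:=\addr\cup\data\cup\poloc\cup\ctrl\cup(\addr;\po),
\end{align*}
all restricted to accesses, and
\[\ppo:=(\rii\cap\R\times\R)\cup(\rcc_0^+\cap\R\times\W).\]

\subsubsection{Axioms}
Let $\ffence$ relate accesses of a thread that are separated by a \sync.
Let $\fences$ consist of $\ffence$ and the pairs of accesses outside $\W\times\R$ that are separated by an \lwsync.
Define
\begin{gather*}
\hb:=\ppo\cup\fences\cup\rfe,\qquad \pb:=\rfe^?;\fences;\hb^*,\\
\prop:=(\pb\cap\W\times\W)\cup(\com^*;\pb^*;\ffence;\hb^*).
\end{gather*}
We call the edges in the first part of $\prop$ \emph{weak} and those in the second part \emph{strong}.
An execution is \emph{consistent} if the following hold:
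\begin{description}
\item[\ax{POW-COH}] $\poloc\cup\com$ is acyclic.
\item[\ax{POW-ATOM}] A conditional store with partner $r$ is the immediate $\co$-successor of $\src(r)$.
\item[\ax{POW-THIN}] $\hb$ is acyclic.
\item[\ax{POW-OBS}] $\fre;\prop;\hb^*$ is irreflexive.
\item[\ax{POW-PROP}] $\co\cup\prop$ is acyclic.
\end{description}

\begin{lemma}\label{lem:coh}
\ax{POW-COH} holds iff $e\by{\poloc}e'$ implies $\key(e)\le\key(e')$, with strict inequality when $e'$ is a store.
\end{lemma}
\begin{proof}
If a pair violates the condition, then $e'\by{\com^+}e$, which closes a cycle.
If the condition holds, keys do not decrease along $\poloc\cup\com$, and they increase along edges into stores.
A cycle would thus consist of loads and lie within $\po$, which is impossible.
\qed
\end{proof}

Under \ax{POW-COH} we have $\rfi\subseteq\poloc$, hence $\rii_0\cup\rci_0\subseteq\rcc_0$ and $\rii\subseteq\rcc_0^+$.
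This also explains our formula for $\ppo$.
In~\cite{AMT14} it is $(\rii\cap\R\times\R)\cup(\ric\cap\R\times\W)$ for the least solution of
\begin{align*}
\rii&=\rii_0\cup\rci\cup(\ric;\rci)\cup(\rii;\rii), & \ric&=\rii\cup\rcc\cup(\ric;\rcc)\cup(\rii;\ric),\\
\rci&=\rci_0\cup(\rci;\rii)\cup(\rcc;\rci), & \rcc&=\rcc_0\cup\rci\cup(\rci;\ric)\cup(\rcc;\rcc).
\end{align*}
Our $\rii$, together with $\rci=\rcc_0^*;\rci_0;\rii^?$ and $\ric=\rcc=\rcc_0^+$, solves these equations and is contained in every solution.

\section{Reachability}

The \emph{reachability problem} takes a program and a target state for each thread.
It asks for a consistent execution whose runs end in the target states.

We vary the definition of $\ppo$ in two ways and keep the axioms.
For $B\in\mathbb N\cup\{\infty\}$, let $\far\subseteq\po$ relate the events of a run whose positions differ by more than $B$.
\begin{itemize}
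\item $\Pow_B$ is obtained by adding $\far\cap\R\times\W$ to $\ppo$.
\item $\Pow^-_B$ is $\Pow_B$ with $\rdw$ replaced by $\emptyset$.
\item $\Pow^+_B$ is $\Pow_B$ with $\rdw$ replaced by $\poloc\cap\R\times\R$.
\end{itemize}
A larger $\ppo$ admits fewer executions, so $\Pow^+_B\subseteq\Pow_B\subseteq\Pow^-_B$ as sets of consistent executions.
Since executions are finite, Power is $\Pow_\infty=\bigcup_{B\in\mathbb N}\Pow_B$.

Each variation is invisible on a natural class of programs.
A program is \emph{direct} if no run has an $\addr$ edge into a load.
Lemma~\ref{lem:direct} will show that the three models agree on direct programs.
A program is \emph{$B$-prompt} if, in every run, each pair in $\far\cap\R\times\W$ is in $\rcc_0^+\cup\fences$.
It is \emph{prompt} if this holds for some $B\in\mathbb N$.
On a $B$-prompt program, $\Pow_B$ and Power have the same $\hb$, hence the same consistent executions.

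\begin{example}\label{ex:prompt}
A program is $0$-prompt if each load is directly followed by an \texttt{assume} that mentions the loaded register.
If threads are automata over actions ``read $v$ from $x$'' and ``write $v$ to $x$'', then a read action is such a pair of commands, and the program is also direct.
The compilation scheme from RC11 to Power~\cite{LVKHD17} likewise puts a branch after every atomic load.
Finally, a program is $B$-prompt if its threads have at most $B$ states and each of their cycles contains a fence.
\end{example}

\section{Normal-Form Schedules}

Fix $B\in\mathbb N\cup\{\infty\}$, one of the three models, and an execution satisfying \ax{POW-COH} and \ax{POW-ATOM}.
Define the \emph{local order} and the \emph{local flow} by
\begin{align*}
\lo&:=(\rcc_0\cup\far\cup(\po;[\F])\cup([\F];\po))^+,\\
\lf&:=\ppo\cup(\po;[\F])\cup([\F];\po).
\end{align*}
Note that $\lf\subseteq\lo\subseteq\po$.
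A \emph{schedule} is a strict linear order $<$ on the events that starts with the initial stores and contains $\lo\cup\rfe$.
Let $\so$ be its restriction to \sync{} events, and let $\flow:=\lf\cup\rfe\cup\so$.

A \emph{view} maps addresses to keys.
Views are ordered pointwise and $\sqcup$ is the pointwise maximum; the empty join is the zero view.
For a fence $g$, the view $\seen(g)$ maps $x$ to the largest key of an access to $x$ that is $\po$-before $g$, or to $0$ if there is none.
The view of an event $e$ is
\[V(e):=\bigsqcup\{\seen(g)\mid g\in\F,\ g\by{\flow^*}e\}.\]
A schedule is \emph{in normal form} if it has the following two properties:
\begin{description}
\item[\ax{NF-ST}] If $g$ is a fence, $w$ is a store, and $g<w$, then $\seen(g)(\loc(w))<\key(w)$.
\item[\ax{NF-LD}] If $r$ is a load, then $V(r)(\loc(r))\le\key(r)$.
\end{description}
In \ax{NF-ST}, the fence and the store need not be related in any way other than by the schedule.
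This section proves the following characterization.

\begin{theorem}\label{thm:nf}
An execution satisfying \ax{POW-COH} and \ax{POW-ATOM} is consistent iff it has a schedule in normal form.
\end{theorem}

\begin{example}
Let one thread store to $x$ and then to $y$, and another store to $y$ and then to $x$.
Suppose the first store of each thread is last in $\co$.
For $B=0$, every schedule performs some store after a store with a larger key to the same address.
Without fences this is in normal form.
With an \lwsync{} in the middle of both threads it violates \ax{NF-ST}, and indeed Power then forbids the execution.
\end{example}

\begin{lemma}\label{lem:sound}
If there is a schedule in normal form, the execution is consistent.
\end{lemma}
\begin{proof}
We have $\hb\subseteq\flow^+\subseteq{<}$, which gives \ax{POW-THIN}.
If $e\by{\pb}e'$, then the fence $g$ in the leading $\fences$ edge satisfies
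\begin{equation}\label{eq:pb}
e\by{\flow^+}g\by{\flow^+}e'\quad\text{and}\quad\key(e)\le\seen(g)(\loc(e)).
\end{equation}
Note that $\prop;\hb^*\subseteq\com^*;\pb$.
A violation of \ax{POW-OBS} therefore gives $r\by{\fr}w\by{\com^*}e\by{\pb}r$.
Then $\key(r)<\key(e)\le V(r)(\loc(r))$ by~\eqref{eq:pb}, contradicting \ax{NF-LD}.

Consider a cycle in $\co\cup\prop$.
It avoids the initial stores, which have no incoming edges.
For any other store $w$, let $\sigma(w)$ be the first fence $g$ in the schedule with $\key(w)\le\seen(g)(\loc(w))$, or $\infty$ if there is none.
By \ax{NF-ST}, $w<\sigma(w)$.
If $w\by{\co}w'$, then $\sigma(w)\le\sigma(w')$.
For a weak edge from $w$ to $w'$, \eqref{eq:pb} gives $\sigma(w)<w'<\sigma(w')$.
Hence the cycle contains a strong edge.

Take a strong edge of the cycle and the next one, which may be the same.
Let $f$ and $f'$ be the \sync{} events in their $\ffence$ parts.
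We show $f<f'$, which cannot hold all around the cycle.
Let the first edge end in $a$, so $f\by{\flow^+}a$.
Let the second begin with $b\by{\com^*}e\by{\pb^*;\po}f'$, and let $x:=\loc(b)$.
By~\eqref{eq:pb}, or by the definition of $\seen(f')$ if there is no $\pb$ edge,
\[\key(b)\le\key(e)\le V(f')(x).\]
Only $\co$ edges and weak edges lie between $a$ and $b$.
If $a$ is a store, so is $b$, and $f<a<\sigma(a)\le\sigma(b)\le f'$.
If $a$ is a load, then $a=b$.
If moreover $b=e$, then $f<a<f'$.
Otherwise the path from $b$ to $e$ starts with $\fr$, and \ax{NF-LD} gives $V(a)(x)\le\key(a)<V(f')(x)$.
But $f'\le f$ would imply $f'\by{\flow^+}a$ and $V(f')\le V(a)$.
So $f<f'$.
\qed
\end{proof}

For the converse, let $\cb:=(\lo\cup\rfe)^+$.
We use repeatedly that an access before a fence and a \emph{store} after it are related by $\fences$, whatever the kind of fence.

\begin{lemma}\label{lem:paths}
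Let $g$ be a fence.
\begin{enumerate}
\item[(a)] $\lo\cap\R\times\W\subseteq\hb$. If $g\by{\cb}w$ for a store $w$, then $g\by{\po;[\W];\hb^*}w$.
\item[(b)] If $g\by{(\lf\cup\rfe)^+}r$ for a load $r$, then $g\by{\po}r$ or $g\by{\po;[\W];\hb^+}r$.
\item[(c)] If $e\by{\po}g\by{\cb^?}f\by{\po;\hb^*}e'$ for accesses $e,e'$ and a \sync{} $f$, then $e\by{\pb^?;\ffence;\hb^*}e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider a path from a load to a store along the edges that generate $\lo$.
If it visits a fence, its ends are related by $\fences$.
Otherwise they are related by $\far$ or by $\rcc_0^+$, hence by $\ppo$.
Since $\lo$ is transitive, a path from $g$ to $w$ can be written as $g\by{\lo}w_1\by{\rfe}r_1\by{\lo}w_2\cdots\by{\lo}w$.
All its edges after the first are in $\hb$.

(b) Without $\rfe$ edges, $g\by{\po}r$.
Otherwise let $w\by{\rfe}r'$ be the last such edge, and apply (a) to $w$.
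The remaining path from $r'$ to $r$ consists of $\ppo$ edges or visits a fence.
In the second case the two loads are related by $\fences$.

(c) If $g\by{\po^?}f$, then $e\by{\ffence;\hb^*}e'$.
Otherwise $g\by{\cb}w\by{\rfe}r\by{\po}f$ for some $w$ and $r$.
Then $e\by{\pb}r$ by (a), and $r\by{\ffence;\hb^*}e'$.
\qed
\end{proof}

A fence $g$ \emph{covers} a non-initial store $w$ if $\key(w)\le\seen(g)(\loc(w))$.
It covers a load $r$ if $\key(r)<\seen(g)(\loc(r))$.
In either case, let $w'$ be the store whose key is this component of $\seen(g)$.
As $\rfi\subseteq\po$, we have
\begin{equation}\label{eq:cover}
w\by{\co^?}w'\by{\rfe^?;\po}g,\qquad\text{respectively}\qquad r\by{\fr}w'\by{\rfe^?;\po}g.
\end{equation}
We constrain the schedule by two kinds of \emph{special} edges.
Each has an access as its \emph{anchor}.
\begin{description}
\item[\ax{E-ST}] An edge from a store $w$ to a fence that covers it. The anchor is $w$.
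\item[\ax{E-SYNC}] An edge from a \sync{} $f$ to a \sync{} $f'$, whenever $f\by{\po;\hb^*}r$ for a load $r$ covered by a fence $g$ with $g\by{\cb^?}f'$. The anchor is $r$.
\end{description}

\begin{lemma}\label{lem:acyclic}
In a consistent execution, $\cb$ together with the special edges is acyclic.
\end{lemma}
\begin{proof}
A cycle without special edges alternates between $\rfe$ and $\lo\cap\R\times\W$.
By Lemma~\ref{lem:paths}(a), it violates \ax{POW-THIN}.

Otherwise take a special edge of the cycle and the next one, with anchors $a$ and $a'$.
We show $a\by{\co^?;\prop}a'$, so that the anchors violate \ax{POW-PROP}.
By definition, some fence $g$ covers $a$ and has a $\cb^?$ path to the start of the second edge.
By~\eqref{eq:cover}, $a\by{\com^*}e\by{\po}g$ for an access $e$.
There are three cases.
\begin{itemize}
\item The second edge is an \ax{E-SYNC} edge starting in $f$.
Then $g\by{\cb^?}f\by{\po;\hb^*}a'$, and Lemma~\ref{lem:paths}(c) gives a strong edge from $a$ to $a'$.
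\item The second edge is an \ax{E-ST} edge, and the first is an \ax{E-SYNC} edge ending in $f$.
Then $g\by{\cb^?}f\by{\cb}a'$.
Parts (a) and (c) of Lemma~\ref{lem:paths} again give a strong edge.
\item Both are \ax{E-ST} edges.
Then $a\by{\co^?}w'\by{\rfe^?;\po}g\by{\cb}a'$.
By Lemma~\ref{lem:paths}(a), there is a weak edge from $w'$ to $a'$.
\qed
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:complete}
Every consistent execution has a schedule in normal form.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:acyclic}, some schedule contains all special edges.
The \ax{E-ST} edges ensure \ax{NF-ST}.
If \ax{NF-LD} fails for $r$, there is a $\flow$ path to $r$ from a fence $g$ that covers $r$.

Suppose the path has $\so$ edges.
Let the first start in $f'$ and the last end in $f$, so $f'<f$.
We have $g\by{\cb^?}f'$, and $f\by{\po;\hb^*}r$ by Lemma~\ref{lem:paths}(b).
Hence there is an \ax{E-SYNC} edge from $f$ to $f'$, a contradiction.

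So Lemma~\ref{lem:paths}(b) applies to the whole path.
The case $g\by{\po}r$ contradicts Lemma~\ref{lem:coh}.
In the other case, \eqref{eq:cover} gives $r\by{\fr}w'\by{\pb}w''\by{\hb^+}r$ for stores $w',w''$.
If $r$ and $w'$ are in different threads, this violates \ax{POW-OBS}.
If they are in the same thread, then $r\by{\poloc}w'$ by Lemma~\ref{lem:coh}.
This is a $\ppo$ edge, and \ax{POW-THIN} is violated.
\qed
\end{proof}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} prove Theorem~\ref{thm:nf}.
As a first application, we show that $\rdw$ matters only in combination with address dependencies.

\begin{lemma}\label{lem:direct}
A direct program has the same consistent executions under $\Pow^-_B$, $\Pow_B$, and $\Pow^+_B$.
\end{lemma}
\begin{proof}
It suffices to show that a normal-form schedule for $\Pow^-_B$ is one for $\Pow^+_B$.
We distinguish the relations of these models by subscripts.
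They differ only in the $\ppo$ edges between loads, so only \ax{NF-LD} needs a proof.

We claim that $r'\by{\ppo_+}r$ for loads $r',r$ implies $r'\by{\ppo_-^?}e\by{\poloc^?}r$ for some access $e$.
Take a path for $(r',r)\in\rii_+$ and remove its maximal suffix of steps in $\poloc\cap\R\times\R$.
The rest ends in a load $r_0$ with $r_0\by{\poloc^?}r$.
If the rest is empty, let $e:=r'$.
Otherwise its last step enters a load, so it is not in $\data$ or $\addr$.
If this step is in $\rcc_0^*;\rci_0$, then so is $(r',r_0)$, and we let $e:=r_0$.
If it is an $\rfi$ edge from $w$, then $r'\by{\rcc_0^+}w$, and we let $e:=w$.

Now take a shortest $\flow_+$ path from a fence $g$ to a load $r$, and let $x:=\loc(r)$.
A $\ppo_+$ edge between loads can be merged with any $\flow_+$ edge that follows it, so only the last edge can be of this kind.
By the claim, $g\by{\flow_-^+}e\by{\poloc^?}r$ for an access $e$.
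Then $\seen(g)(x)\le\key(e)\le\key(r)$, by \ax{NF-ST} or \ax{NF-LD} for $e$ and by Lemma~\ref{lem:coh}.
\qed
\end{proof}

\section{From Normal-Form Schedules to Decidability}

We generate the normal-form schedules of a program by a view machine, and then decide reachability for such machines.

\subsection{Generating Normal-Form Schedules}

A \emph{view machine} has finite sets of control states, threads, addresses, labels, view registers, and transitions.

\subsubsection{State space}
A \emph{message} has an address, a key, a label, and a view, and is either \emph{open} or \emph{closed}.
A configuration consists of a control state, a finite set of messages in which address and key identify a message, and the following views:
the \emph{cursors} $\cur(t)$ of each thread $t$, the value $\reg(v)$ of each register $v$, and the $\seal$.
We regard $\cur(t)(x)$ and $\seal(x)$ as pointers to messages of address $x$.
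Initially, each address has a single open message with key $0$ and a fixed label, and all views are zero.
For a set $L$ of registers, $\reg(L)$ is the join of their values.

\subsubsection{Transition relation}
A transition changes the control state and performs one of the operations below, where $a$ is a label.
The operation has a result view $\res$, which is zero unless specified.
Afterwards, all registers are updated simultaneously.
Each receives the join of some old register values and possibly $\res$, as fixed by the transition.
\begin{description}
\item[\ax{VM-SKIP}] Do nothing.
\item[\ax{VM-LOAD}$(t,x,a,L)$] Choose a message $m$ with address $x$, label $a$, and key at least $\cur(t)(x)$ and $\reg(L)(x)$.
Move $\cur(t)(x)$ to $m$. The result is the view of $m$.
\item[\ax{VM-STORE}$(t,x,a,L)$] Choose an open message $p$ with address $x$ and key at least $\cur(t)(x)$ and $\seal(x)$.
Insert an open message with label $a$ and view $\reg(L)$ as the immediate successor of $p$ in the order of keys.
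Move $\cur(t)(x)$ to it.
\item[\ax{VM-COND}$(t,x,a,L)$] As \ax{VM-STORE}, but $p$ must be the message at $\cur(t)(x)$, and $p$ becomes closed.
\item[\ax{VM-FENCE}$(t)$] Set $\seal:=\seal\sqcup\cur(t)$. The result is $\cur(t)$.
\end{description}
Cursors and the seal never decrease.
By induction on runs, every reachable configuration satisfies:
\begin{description}
\item[\ax{VM-INV}] All register values and all views of messages are at most $\seal$.
\end{description}
A machine is \emph{monotone} if, in every reachable configuration, $\key(m)\le\key(m')$ implies $\view(m)\le\view(m')$ for messages $m,m'$ with the same address and label.

\subsubsection{Soundness and completeness}

\begin{lemma}\label{lem:machine}
For $B\in\mathbb N$, reachability under $\Pow^-_B$ and under $\Pow^+_B$ reduces effectively to reachability of a set of control states in a monotone view machine.
\end{lemma}
\begin{proof}
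We write a run of a thread as a word over a finite alphabet.
A letter gives the instruction and, for an access, its address and value.
For a load it also gives the \emph{writer}: the thread of its source, or a symbol for the initial stores.
The label of a message will be its writer and value.

Under \ax{POW-COH}, this word determines $\lo$ and $\lf$.
Indeed, $\rfi$ leads to each load whose writer is its own thread from the last preceding store to that address.
The relation $\detour$ leads to every other load from all preceding stores to that address.
The remaining base relations can be read off the word, as $\rdw$ has been replaced.
All base relations are definable in monadic second-order logic, and so are their unions, compositions, and transitive closures.
Whether a pair is related depends only on the prefix ending in its second event.
By B\"uchi's theorem~\cite{Buchi60}, we can construct a deterministic finite automaton $A_{\lf}$ that accepts the prefix ending in $e$, with an earlier event $e'$ marked, iff $e'\by{\lf}e$.
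Similarly we construct $A_{\lo}$.

\emph{Construction.}
For each thread, the machine keeps a \emph{window} of at most $B+1$ consecutive letters in its control state, each flagged as executed or not.
The events before the window are \emph{retired}.
The control state also holds the states of $A_{\lf}$ and $A_{\lo}$ after the unmarked retired prefix, and the finite data needed to continue the run of the thread.
The machine has the following registers.
\begin{itemize}
\item Each window position has a register that holds $V(e)$ once its event $e$ is executed.
\item For each thread and each state $q$ of $A_{\lf}$, a register holds the join of $V(e')$ over all retired $e'$ such that the retired prefix with $e'$ marked leads to $q$.
\item A register $S$ holds the view of the last executed \sync.
\end{itemize}
There are three kinds of steps.
A \emph{fetch} appends a possible next letter to a window.
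A \emph{retire} step removes the first letter of a window, if it is executed, and updates the registers along the transitions of $A_{\lf}$.
Both use \ax{VM-SKIP}.
An \emph{execute} step picks an unexecuted event $e$ in the window of a thread $t$ whose $\lo$-predecessors are all executed.
The control state determines whether this is so.
It also determines the set $L$ of registers that represent the $\lf$-predecessors of $e$.
The register of $e$ receives $\reg(L)$, with the following additions.
\begin{itemize}
\item A load performs \ax{VM-LOAD}. If its writer is not $t$, then $\res$ is joined in.
\item A store performs \ax{VM-STORE}, or \ax{VM-COND} if it is conditional.
\item A fence performs \ax{VM-FENCE}, and $\res$ is joined in.
For a \sync, $S$ is joined in as well, and the outcome is copied to $S$.
\item Any other event performs \ax{VM-SKIP}.
\end{itemize}
In the target control states, all windows are empty and all threads are in their target states.

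When a fence $g$ of $t$ is executed, exactly its $\po$-predecessors have been executed in $t$, so $\cur(t)=\seen(g)$.
Hence $\seal$ is the join of $\seen(g)$ over the executed fences.
By induction on the order of execution, the registers have the stated contents, and the message of a store $w$ has view $V(w)$.

\emph{Soundness.}
A run of the machine to a target defines an execution, with sources and keys given by the messages.
Since $\poloc\subseteq\lo$, the cursors enforce the condition of Lemma~\ref{lem:coh}.
Nothing is inserted directly after a closed message, so \ax{POW-ATOM} holds.
The order of the execute steps is a schedule.
The test against $\seal$ gives \ax{NF-ST}.
For a load $r$ from $x$, the test against $\reg(L)$ bounds the views of the $\lf$-predecessors of $r$, and $V(\src(r))(x)\le\key(r)$ holds by \ax{NF-ST}.
This gives \ax{NF-LD}, and the execution is consistent by Theorem~\ref{thm:nf}.

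\emph{Completeness.}
Given a consistent execution, we execute its events along a normal-form schedule, using its keys.
Before executing $e$, we retire as many events as possible and fetch up to $e$.
The window is large enough: $\far\subseteq\lo$, so $e$ is within distance $B$ of the first unexecuted event of its thread.
Loads are enabled by Lemma~\ref{lem:coh} and \ax{NF-LD}.
For a store $w$, let $p$ be the existing message of its address with the largest key below $\key(w)$.
By Lemma~\ref{lem:coh} and \ax{NF-ST}, neither the cursor nor the seal is above $p$.
By \ax{POW-ATOM}, $p$ is open, and it is the message at the cursor if $w$ is conditional.

\emph{Monotonicity.}
Two messages with the same address and label come from stores $w\by{\poloc}w'$, and $w'$ has the larger key.
An $\lf$-predecessor of $w$ is an earlier fence, or a load related to $w$ by $\rcc_0^+$ or $\far$.
In each case it is an $\lf$-predecessor of $w'$, so $w'$ has the larger view.
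\qed
\end{proof}

\subsection{Bounding the Length of Runs}

\begin{theorem}\label{thm:vm}
Reachability of a set of control states is decidable for monotone view machines.
\end{theorem}

Fix a monotone machine.
Let $\pi$ be a finite run starting in a reachable configuration $c$.
A message of $c$ is \emph{old} if it lies strictly below the seal of $c$, and \emph{live} otherwise.
The messages created by $\pi$ are \emph{new}.
A live message is \emph{relevant} if the seal or a cursor of $c$ points to it, if $\pi$ reads it, or if $\pi$ chooses it as the message $p$ of a store.
Every new message lies in the \emph{gap} after a relevant message, that is, above it and below its successor in $c$, if any.
A load of $\pi$ is \emph{stale} if it reads an old message.

We want to replay $\pi$ from a different configuration.
By \ax{VM-INV}, the views present in a configuration never prevent the use of live or new messages.
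For these it will suffice to preserve the order of keys.
The stale loads need a finer description, because the view of one message read restricts the choice of later ones.

\subsubsection{Terms}
For a message $m$, let $\pos(m)$ be the view that is $\key(m)$ at the address of $m$ and zero elsewhere.
We use the following formal \emph{terms}, each of which denotes a view.
\begin{itemize}
\item The \emph{sources} are $\reg(v)$ for each register $v$, $\view(m)$ for each relevant $m$, and $\cur(t,x)$ for each cursor that points to an old message $m'$ in $c$.
They are evaluated in $c$, the last one as $\pos(m')$.
\item The term $\pos(m)$ exists for each relevant or new message $m$.
\item The terms $\pos(r)$ and $\view(r)$ exist for each stale load $r$, and refer to the message that $r$ reads.
\end{itemize}
We follow $\pi$ symbolically, keeping one term for each cursor and a set of terms for each register and each view of a new message.
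A register starts with its source, and a cursor starts with its source or a term $\pos(m)$.
A stale load $r$ sets the cursor to $\pos(r)$ and has result $\{\view(r)\}$.
A load of a relevant or new message $m$ sets the cursor to $\pos(m)$.
Its result is $\{\view(m)\}$ or the set kept for $m$, respectively.
A store sets the cursor to the $\pos$ term of the new message.
The result of a fence is the set of cursor terms of its thread.
Joins become unions.

For a load $r$ with operation \ax{VM-LOAD}$(t,x,a,L)$, let $\Bnd(r)$ consist of the term of the cursor for $t$ and $x$ and the terms of the registers in $L$, just before $r$.
We omit the $\pos$ and $\cur$ terms of addresses other than $x$.
The rule demands precisely that the key read be at least $\tau(x)$ for all $\tau\in\Bnd(r)$.
If $r$ is stale, $\Bnd(r)$ therefore contains only sources and terms of earlier stale loads.

\subsubsection{Chains}
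The \emph{type} of a load with operation \ax{VM-LOAD}$(t,x,a,L)$ is $(t,x,a)$.
A \emph{chain} from a source $s$ is a sequence $r_1\kappa_2r_2\cdots\kappa_nr_n$ of stale loads $r_i$ and symbols $\kappa_i\in\{\pos,\view\}$, such that
\[s\in\Bnd(r_1)\qquad\text{and}\qquad\kappa_i(r_{i-1})\in\Bnd(r_i)\quad\text{for }1<i\le n.\]
If $r_i$ has type $\theta_i=(t_i,x_i,a_i)$, the \emph{word} of the chain is
\[\theta_1\cdot(\theta_1,\kappa_2,\theta_2)\cdots(\theta_{n-1},\kappa_n,\theta_n).\]
This is a word of length $n$ over a finite alphabet.
Let $\Words(s)$ be the finite set of words of chains from $s$.

Such a word can be \emph{evaluated} in any configuration, starting from any view $u$.
For $i=1,\dots,n$, let $m_i$ be the first old message with address $x_i$, label $a_i$, and key at least $u(x_1)$ if $i=1$, and at least $\kappa_i(m_{i-1})(x_i)$ if $i>1$.
The evaluation \emph{succeeds} if all $m_i$ exist, and then its outcome is $m_n$.

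\begin{lemma}\label{lem:subword}
Let $\pi'$ be a run from a reachable configuration $c'$, and let $w'$ be the word of a chain of $\pi'$ from a source $s'$.
Let $w$ be the word of a chain of any run.
If $w$ is a scattered subword of $w'$, then the evaluation of $w$ in $c'$ from the value of $s'$ succeeds.
\end{lemma}
\begin{proof}
Let $r'_1,r'_2,\dots$ be the loads of the chain of $w'$.
Let $w$ occur in $w'$ at positions $j_1<\dots<j_n$.
Only first letters are single types, so $j_1=1$.
We show by induction that $m_i$ exists and is not above the message read by $r'_{j_i}$.
That message is old and has the right address and label, so it suffices to show that it meets the lower bound for $m_i$.
For $i=1$ this follows from $s'\in\Bnd(r'_1)$.

For $i>1$, let $k:=j_{i-1}$ and $l:=j_i-1$, so $k\le l$.
The loads $r'_k$ and $r'_l$ both have type $\theta_{i-1}$.
They use the same cursor, so $r'_l$ does not read below $r'_k$.
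By induction, $m_{i-1}$ is therefore not above the message read by $r'_l$.
These two messages have the same address and label.
By monotonicity, $\kappa_i(m_{i-1})\le\kappa_i(r'_l)$.
Since $\kappa_i(r'_l)\in\Bnd(r'_{j_i})$, the claim follows.
\qed
\end{proof}

\subsubsection{Demands}
The \emph{color} of a relevant message records, for the configuration $c$, its label, whether it is open, whether the seal points to it, and which cursors point to it.
The \emph{demand} $d(c,\pi)$ has three components:
\begin{description}
\item[\ax{D-A}] The control state of $c$ and the set of cursors that point to old messages.
\item[\ax{D-B}] The sets $\Words(s)$ for the sources $\reg(v)$ and $\cur(t,x)$.
\item[\ax{D-C}] For each address, the list of relevant messages in the order of keys, where $m$ is represented by its color and $\Words(\view(m))$.
\end{description}
For finite sets of words, let $X\sqsubseteq Y$ if every word in $X$ is a scattered subword of a word in $Y$.
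Let $d\preceq d'$ if the components \ax{D-A} are equal, corresponding sets in \ax{D-B} are related by $\sqsubseteq$, and each list of $d$ embeds into the corresponding list of $d'$.
An embedding is a strictly increasing map that sends each entry to an entry with the same color and a $\sqsubseteq$-larger set.

The relation $\preceq$ is decidable.
It is also a well-quasi-order: every infinite sequence of demands has indices $j<k$ with $d_j\preceq d_k$.
Indeed, by Higman's lemma~\cite{Higman52}, finite sequences over a well-quasi-order are well-quasi-ordered by embedding.
We apply this to words, then to finite sets of words (listed in any order), and then to the lists in \ax{D-C}.
Finite products and unions preserve well-quasi-orders.

\begin{lemma}\label{lem:replay}
Let $\pi,\pi'$ be runs from reachable configurations $c,c'$ with $d(c,\pi)\preceq d(c',\pi')$.
Then there is a run from $c'$ with the same sequence of transitions as $\pi$.
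\end{lemma}
\begin{proof}
The embeddings give a map $h$ from the relevant messages of $(c,\pi)$ to those of $(c',\pi')$ that preserves addresses, order, and colors.
We extend $h$ to the new messages of $\pi$: those in the gap after $m$ receive keys in the gap after $h(m)$ in $c'$, in the same order.
Each source $s$ of $\pi$ has a counterpart $h(s)$ among the sources of $\pi'$, namely the same register, the same cursor, or $\view(h(m))$.
By assumption, $\Words(s)\sqsubseteq\Words(h(s))$.

We build the \emph{replay} from $c'$ step by step and maintain the following statements.
In the replay, ``old'' refers to $c'$.
\begin{description}
\item[\ax{RP-A}] The messages created so far are the $h(m)$ for the messages $m$ created by $\pi$ so far.
For relevant and new $m$, the messages $m$ and $h(m)$ have the same label, and one is open iff the other is.
\item[\ax{RP-B}] If the seal or a cursor points to a relevant or new $m$ in $\pi$, it points to $h(m)$ in the replay.
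Every other cursor points to an old message in both runs.
\item[\ax{RP-C}] Registers, cursors, and views of new messages are described by the same terms as in $\pi$.
Here sources and terms $\pos(m)$ are translated by $h$, and terms of a stale load refer to the message it reads in the replay.
\item[\ax{RP-D}] Each stale load $r$ replayed so far ends a chain of $\pi$, from some source $s$, with the following property.
In the replay, $r$ reads the outcome of evaluating the word of this chain in $c'$ from the value of $h(s)$.
\end{description}
Initially they hold by \ax{D-A} and the equality of colors.
Register updates and \ax{VM-SKIP} preserve them.
Consider the other operations.

\emph{Fence.}
Cursors on old messages do not move the seal in either run.
The other cursors move it in the same way, because $h$ preserves order.

\emph{Store.}
Let $\pi$ insert $m$ after $p$, which is relevant or new.
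We insert $h(m)$ after $h(p)$.
By \ax{RP-A} and \ax{RP-B}, $h(p)$ is open and not below the cursor or the seal, and it is at the cursor if $p$ is.
No message of $c'$ lies between $h(p)$ and $h(m)$, by the choice of gaps.
No message created so far does, because $h$ preserves order.

\emph{Load of a relevant or new message $m$.}
We read $h(m)$.
The bounds of the form $\pos(m_0)$ with $m_0$ relevant or new are met because $h$ preserves order.
Every other term denotes a register value of $c'$, the view of a message of $c'$, or the position of an old message.
By \ax{VM-INV}, it is at most the seal of $c'$, and $h(m)$ is not below that seal.

\emph{Stale load $r$ from $x$.}
Choose $\tau\in\Bnd(r)$ whose value at $x$ is largest in the replay.
If $\tau$ is a source, then $r$ alone is a chain from $\tau$.
Otherwise $\tau=\kappa(r_0)$, and we append $\kappa\,r$ to the chain that \ax{RP-D} provides for $r_0$.
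In both cases we obtain a chain from some source $s$.
Its word is a scattered subword of a word in $\Words(h(s))$.
By Lemma~\ref{lem:subword}, its evaluation in $c'$ from the value of $h(s)$ succeeds.
The last step of this evaluation uses the lower bound $\tau(x)$.
The outcome is thus an old message with the right address and label that meets all bounds in $\Bnd(r)$.
We read it.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:vm}]
Consider a shortest run $c_0\to\dots\to c_n$ from the initial configuration to a target control state.
Let $d_j$ be the demand of its suffix of length $j$, which starts in $c_{n-j}$.
Suppose $d_j\preceq d_k$ for some $j<k$.
By Lemma~\ref{lem:replay}, the target can be reached from $c_{n-k}$ in $j$ steps, contradicting minimality.
So $d_0,\dots,d_n$ is \emph{bad}: it contains no such pair.

The words in $d_j$ have length at most $j$, and its lists have length at most $j+|T|+1$.
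Hence $d_j$ belongs to a finite set $\mathcal D_j$ that can be computed from $j$ and the machine.
Consider the tree of all bad sequences whose element with index $j$ is in $\mathcal D_j$, for every $j$.
It is finitely branching and has no infinite branch.
By K\"onig's lemma it is finite, so we can construct it and compute its height, which bounds $n$.
Only the relative order of keys matters for the transitions.
We can therefore enumerate all runs up to this length.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
Given a program and $B\in\mathbb N$, reachability is decidable under $\Pow^-_B$ and under $\Pow^+_B$.
For direct programs it is decidable under $\Pow_B$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:machine}, Theorem~\ref{thm:vm}, and Lemma~\ref{lem:direct}.
\qed
\end{proof}

\begin{corollary}\label{cor:power}
Reachability under Power is decidable for direct prompt programs.
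For these programs one can also decide whether Power and SC reach the same control states, and compute the minimal placements of fences that make a target unreachable.
\end{corollary}
\begin{proof}
Being $B$-prompt is a monadic second-order property of the runs, so we find a suitable $B$ by testing $B=0,1,\dots$.
Then Theorem~\ref{thm:main} applies.
There are finitely many tuples of control states, and finitely many ways to put a \sync, an \lwsync, or nothing before each instruction.
Inserting fences preserves directness and $B$-promptness.
\qed
\end{proof}

Programs compiled from release/acquire accesses to fixed addresses are direct and prompt, and on them Power coincides with SRA~\cite{LGV16}.
Reachability under SRA is not primitive recursive~\cite{LB22}.
Hence neither are the reachability problems in Theorem~\ref{thm:main} and Corollary~\ref{cor:power}.
We leave their exact complexity open.

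\section{Undecidability}

We show that each of the two restrictions in Theorem~\ref{thm:main} is needed.
Both proofs reduce from Post's correspondence problem, which is undecidable~\cite{Post46}.
An instance is a list of pairs $(u_i,v_i)$ of non-empty words.
A solution is a non-empty index sequence with $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$.

\subsection{Loads from the Same Address}

The pattern in Figure~\ref{fig:two}(b) lets a thread confirm that two loads have read the same store.
We use it to read a stream of old stores without skipping any.

\begin{theorem}\label{thm:rdw}
Reachability under Power is undecidable for programs with six threads in which every load is directly followed by an \texttt{assume} on its result.
The programs use neither \sync, nor \isync, nor conditional stores.
Consequently, reachability under $\Pow_B$ is undecidable for every $B$.
\end{theorem}

The program has two guessers, two checkers, and two helpers.
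Each guesser owns an index stream and a letter stream.
It nondeterministically picks a non-empty sequence of indices.
For each index $i$, it sends $i$ on its index stream and the letters of $u_i$ (first guesser) or $v_i$ (second guesser) on its letter stream.
Finally it sends $\#$ on both streams.
Each stream has its own two addresses $x_0,x_1$.
Its $k$-th symbol $\alpha$, for $k\ge1$, is sent by
\[m_k\colon\ \mem{x_{k\bmod 2}}\gets(\alpha,k\bmod 4);\quad\lwsync.\]
Pairs are encoded as non-zero values.
Let $m_0$ be the initial store to $x_0$.

One checker compares the index streams, and the other compares the letter streams.
Each checker shares three further addresses $q,y,z$ with its own helper.
The two threads work in rounds $k=1,2,\dots$, as shown in Figure~\ref{fig:checker}.
Expected values are tested by an \texttt{assume} directly after the load.
A load with no expected value is followed by a true \texttt{assume} that mentions its register.
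Address dependencies are created by constant functions.
The checker guesses $\alpha$ in each round and stops after a round with $\alpha=\#$.
The helper may stop after any round.
The target is that all six threads have stopped.

\begin{figure}[t]
\centering
\begin{tabular}{rlll}
\multicolumn{2}{l}{Checker, round $k$} & address depends on\quad{} & expected value\\\hline
$Q_k$: & store $k$ to $q$ & &\\
$y_k$: & load $y$ & & $k$\\
\multicolumn{4}{l}{for each of the two streams:}\\
\qquad$a_k$: & load $x_{k\bmod 2}$ & $y_k$ & $(\alpha,k)$\\
$a'_k$: & load $x_{k\bmod 2}$ & &\\
$b_k$: & load $x_{(k-1)\bmod 2}$\quad{} & $a'_k$ & $0$ if $k=1$\\
\multicolumn{4}{l}{afterwards, if $k\ge2$:}\\
$z_k$: & load $z$ & both loads $b_k$ & $k-2$\\[1.5ex]
\multicolumn{4}{l}{Helper, round $k$}\\\hline
$q_k$: & load $q$ & & $k$\\
$Z_k$: & store $k$ to $z$ & &\\
$g_k$: & \lwsync & &\\
$Y_k$: & store $k$ to $y$ & &
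\end{tabular}
\caption{A checker and its helper.
Round numbers inside values are taken modulo $4$ and are kept in the control state.
The symbol $\alpha$ is the same for both streams.
We write $Z_0$ for the initial store to $z$.}
\label{fig:checker}
\end{figure}

\begin{lemma}\label{lem:noskip}
In a consistent execution that reaches the target, $a_k$ reads $m_k$ for every stream and every round $k$.
\end{lemma}
\begin{proof}
Each address is written by one thread only, so its coherence order is the program order of that thread.
Consecutive loads $y_k$ expect different values, and $y_1$ does not expect $0$.
By Lemma~\ref{lem:coh}, $y_k$ reads some $Y_j$ with $j\ge k$.
In the same way, $q_k$ reads some $Q_j$ with $j\ge k$.

Let $k\ge2$ and let $z_k$ read $Z_i$.
If $i>k$, the control dependencies give a cycle $z_k\by{\ppo}Q_j\by{\rfe}q_i\by{\ppo}Z_i\by{\rfe}z_k$ with $j\ge i$, violating \ax{POW-THIN}.
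So $i\le k$, and the expected value forces $i\le k-2$.
Hence, for some $j\ge k-1$,
\[z_k\by{\fre}Z_{k-1}\by{\prop}Y_j\by{\rfe}y_{k-1}\by{\addr}a_{k-1},\qquad b_k\by{\addr}z_k.\]
The loads $a_{k-1}$ and $b_k$ have the same address.
If they read different stores, then $a_{k-1}\by{\rdw}b_k$, which closes a violation of \ax{POW-OBS}.
So they read the same store.

We now use induction on $k$.
The load $b_k$ reads $m_{k-1}$: for $k=1$ by its expected value, and otherwise because $a_{k-1}$ does.
If $a'_k$ read $m_j$ with $j\ge k+2$, then
\[b_k\by{\fre}m_{k+1}\by{\prop}m_j\by{\rfe}a'_k\by{\addr}b_k\]
would violate \ax{POW-OBS}.
By Lemma~\ref{lem:coh} and its expected value, the earlier load $a_k$ thus reads some $m_j$ with $1\le j\le k$ and $j\equiv k\pmod 4$.
If $k\ge3$, then also $j\ge k-2$, since $a_{k-2}$ reads $m_{k-2}$.
Hence $j=k$.
\qed
\end{proof}

\begin{lemma}\label{lem:honest}
If the instance has a solution, the target is reachable.
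\end{lemma}
\begin{proof}
Let both guessers send the solution.
Let $a_k$ and $a'_k$ read $m_k$, and let $b_k$, $q_k$, $y_k$, $z_k$ read $m_{k-1}$, $Q_k$, $Y_k$, $Z_{k-2}$, respectively.
Keys increase in program order.
This execution satisfies \ax{POW-COH} by Lemma~\ref{lem:coh}.
We schedule the guessers first, and then each checker with its helper, round by round: $Q_k$, the round of the helper, the rest of the round of the checker.
By Theorem~\ref{thm:nf}, it suffices to check that this schedule is in normal form.
Stores are scheduled in coherence order, so \ax{NF-ST} holds.
The loads $q_k$ and $y_k$ read the latest scheduled store, so they satisfy \ax{NF-LD}.
For the other loads, note that no $\flow$ edge enters a guesser, and none connects the two checker--helper pairs.

Let $r$ be a load from a stream in round $k$.
Only fences $g$ of the stream's guesser have seen its addresses.
A $\flow$ path from $g$ to $r$ leaves the guesser through a store after $g$ that the checker of $r$ reads in round $k$ or earlier.
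This store is some $m_j$ of the same stream with $j\le k$.
As $r$ reads the last of $m_0,\dots,m_k$ at its address, it satisfies \ax{NF-LD}.

For $z_k$, we must show that a $\flow$ path from $g_i$ to $z_k$ implies $i\le k-2$.
The last $\rfe$ edge of the path leads from a store $w$ of the helper after $g_i$ to a load $r$ of the checker.
The checker has no fences, so $r\by{\rii^?}z_k$.
If $w=Z_j$, then $r=z_{j+2}$ and $i<j\le k-2$.
If $w=Y_j$, then $r=y_j$ and $i\le j$, and it remains to show $j\le k-2$.
In the checker, $\rii=(\addr\cup\rdw)^+$.
Give rank $l$ to $y_l$ and $a_l$, and rank $l-2$ to $a'_l$, $b_l$, and $z_l$.
The $\addr$ edges preserve ranks, and $\rdw$ edges on $y$ and $z$ increase them.
On a stream, the loads that read $m_l$ have ranks between $l-2$ and $l$.
An $\rdw$ edge leads from such a load to one that reads $m_{l'}$ with $l'\ge l+2$.
So ranks never decrease along $\rii$, and $j\le k-2$.
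\qed
\end{proof}

By Lemma~\ref{lem:noskip}, the target is reachable only if the guessers send the same indices and the same letters.
Together with Lemma~\ref{lem:honest}, this proves Theorem~\ref{thm:rdw}.
The statement about $\Pow_B$ follows because the program is $B$-prompt for every $B$.

\subsection{Unbounded Load Buffering}

Undecidability of Power without a bound is known~\cite{AABDLM20}.
To see that it persists for direct programs and for both replacements of $\rdw$, we use the two-address reduction that Conrado et al.~\cite{CSAP26} give for relaxed accesses.

\begin{proposition}\label{prop:lb}
Reachability under $\Pow^-_\infty$, Power, and $\Pow^+_\infty$ is undecidable for direct programs with two threads.
\end{proposition}
\begin{proof}
Each thread guesses an index sequence.
It processes the indices on one address, and the letters of the corresponding $u_i$ (first thread) or $v_i$ (second thread) on another.
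To process a symbol, the first thread stores it and then loads, expecting an acknowledgement.
The second thread loads, expecting the symbol, and then stores an acknowledgement.
Symbols and the acknowledgement are distinct non-zero constants.
Mismatches are accumulated in a register that is tested by a single \texttt{assume} at the end.

No access depends on a load and there are no fences.
So $\hb\subseteq\poloc\cup\rf$ and $\prop=\emptyset$, and consistency amounts to \ax{POW-COH}.
This axiom treats the addresses independently.
If all expectations are met, Lemma~\ref{lem:coh} forces the stores of the two threads to alternate on each address, starting with the first thread and ending with the second.
The $k$-th load of the second thread then reads the $k$-th store of the first, so both process the same sequence.
Conversely, equal sequences admit this alternating execution.
Hence the target is reachable iff the instance has a solution.
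\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAAK19}
P.~A. Abdulla, J.~Arora, M.~F. Atig, and S.~N. Krishna.
Verification of programs under the release-acquire semantics.
In \emph{PLDI}, 2019.

\bibitem{AABDLM20}
P.~A. Abdulla, M.~F. Atig, A.~Bouajjani, E.~Derevenetc, C.~Leonardsson, and R.~Meyer.
On the state reachability problem for concurrent programs under Power.
In \emph{NETYS}, 2020.

\bibitem{AABN17}
P.~A. Abdulla, M.~F. Atig, A.~Bouajjani, and T.~P. Ngo.
Context-bounded analysis for POWER.
In \emph{TACAS}, 2017.

\bibitem{AAGKV21}
P.~A. Abdulla, M.~F. Atig, A.~Godbole, S.~Krishna, and V.~Vafeiadis.
The decidability of verification under PS~2.0.
In \emph{ESOP}, 2021.

\bibitem{AMT14}
J.~Alglave, L.~Maranget, and M.~Tautschnig.
Herding cats: Modelling, simulation, testing, and data mining for weak memory.
\emph{ACM TOPLAS}, 36(2), 2014.

\bibitem{ABBM10}
M.~F. Atig, A.~Bouajjani, S.~Burckhardt, and M.~Musuvathi.
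On the verification problem for weak memory models.
In \emph{POPL}, 2010.

\bibitem{ABBM12}
M.~F. Atig, A.~Bouajjani, S.~Burckhardt, and M.~Musuvathi.
What's decidable about weak memory models?
In \emph{ESOP}, 2012.

\bibitem{Buchi60}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlagen Math.}, 6:66--92, 1960.

\bibitem{CP26}
G.~K. Conrado and A.~Pavlogiannis.
On the decidability of verification under release/acquire.
arXiv:2604.13683, 2026.

\bibitem{CSAP26}
G.~K. Conrado, S.~Spengler, M.~F. Atig, and A.~Pavlogiannis.
A unifying metatheorem on weak-memory robustness.
arXiv:2611.22663, 2026.

\bibitem{DM14}
E.~Derevenetc and R.~Meyer.
Robustness against Power is PSPACE-complete.
In \emph{ICALP}, 2014. arXiv:1404.7092.

\bibitem{Higman52}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

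\bibitem{JK15}
S.~Joshi and D.~Kroening.
Property-driven fence insertion using reorder bounded model checking.
In \emph{FM}, 2015.

\bibitem{KHLVD17}
J.~Kang, C.-K. Hur, O.~Lahav, V.~Vafeiadis, and D.~Dreyer.
A promising semantics for relaxed-memory concurrency.
In \emph{POPL}, 2017.

\bibitem{LB22}
O.~Lahav and U.~Boker.
What's decidable about causally consistent shared memory?
\emph{ACM TOPLAS}, 44(2), 2022. Preliminary version in \emph{PLDI}, 2020.

\bibitem{LGV16}
O.~Lahav, N.~Giannarakis, and V.~Vafeiadis.
Taming release-acquire consistency.
In \emph{POPL}, 2016.

\bibitem{LVKHD17}
O.~Lahav, V.~Vafeiadis, J.~Kang, C.-K. Hur, and D.~Dreyer.
Repairing sequential consistency in C/C++11.
In \emph{PLDI}, 2017.

\bibitem{Post46}
E.~L. Post.
A variant of a recursively unsolvable problem.
\emph{Bull. Amer. Math. Soc.}, 52:264--268, 1946.

\bibitem{SSAMW11}
S.~Sarkar, P.~Sewell, J.~Alglave, L.~Maranget, and D.~Williams.
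Understanding POWER multiprocessors.
In \emph{PLDI}, 2011.

\end{thebibliography}
\end{document}
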